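# Weighted extremal metrics on blowups: a short proof by filling in

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hallam's theorem that the blowup of a weighted extremal Kähler manifold at a relatively stable point is weighted extremal. We solve the equation modulo a finite-dimensional space, and then fill in the blowup to get a metric on the original manifold. The Futaki identity on that manifold and one intersection number determine the obstruction. The proof covers all positive weights and all tori, and treats all dimensions $n\ge2$ at once.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n\ge2$, with Riemannian metric $g$. Let a torus $T$ act effectively by Hamiltonian isometries, with moment map $\mu$ and moment polytope $P=\mu(M)\subset\mathfrak t^*$. Let $v,w$ be smooth positive functions on $P$. Lahdili's weighted scalar curvature [La] is
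$$
\mathrm{Scal}_v=v(\mu)\,\mathrm{Scal}-2\Delta(v(\mu))+\sum v_{ij}(\mu)\,g(\xi_i,\xi_j),\tag{1}
$$
where $\Delta=\operatorname{div}\nabla$ and $(\xi_i)$ is a basis of $\mathfrak t$. The metric is *$(v,w)$-extremal* if the gradient of $\mathrm{Scal}_v/w(\mu)$, called the *extremal field*, is holomorphic.

Let $p$ be fixed by $T$ and by the extremal field. Let $G$ be the group of Hamiltonian isometries commuting with $T$, let $T'$ be a maximal torus of the stabiliser $G_p$, and let $H$ be the centraliser of $T'$ in $G$. Write $\mathcal H$ for the space of Hamiltonians of elements of $\mathfrak h$, including constants, with inner product $\int_M hh'\,w(\mu)\,\omega^n$.

Identifying $\mathfrak h$ with the orthogonal complement of the constants gives a moment map $\mu_H$ and an inner product on $\mathfrak h$. As in [Ha], $p$ is *relatively stable* if the vector field $\mu_H^\#(p)\in\mathfrak h$ dual to $\mu_H(p)$ vanishes at $p$.

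**Theorem 1** (Hallam [Ha, Theorem 1.1]). *Suppose that $\omega$ is $(v,w)$-extremal, and that $p$ is relatively stable and fixed by $T$ and by the extremal field. Let $\pi:\widetilde M\to M$ be the blowup at $p$, with exceptional divisor $E$. For all sufficiently small $\epsilon>0$, the class $\pi^*[\omega]-\epsilon^2[E]$ contains a $(v,w)$-extremal metric. Its moment map takes values in $P$ and agrees with $\mu$ at the $T$-fixed points outside $E$.*

### Previous work

For constant weights, the theorem is due to Székelyhidi [Sz12], following Arezzo–Pacard [AP06, AP09] and Arezzo–Pacard–Singer [APS]. Sharper unweighted results are in [Sz15] and [DS]. Dervan–Sektnan [DS] avoid high-order approximate solutions by gluing in families and using moment map geometry on the base of the family.

Boucksom–Jonsson–Trusiani [BJT] treat much more general blowups through coercivity of the Mabuchi energy. They rely on the existence theorems of Di Nezza–Jubert–Lahdili and Han–Liu, whose log-concavity assumption on $v$ was removed by Jubert–Pan [JP]. That route requires $p$ to be fixed by a maximal torus of $G$, which is the unobstructed case.

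To my knowledge, Hallam's is the only previous proof of Theorem 1 in full generality.

### What is new

The proof below simplifies Hallam's in three ways.

1. **The obstruction.** In [Sz12, Ha], the approximate metric is corrected by a Green's function until its error is $o(\epsilon^{2n-2})$, and $p$ is then moved in a complexified orbit. We do neither. We compute the obstruction from an exact identity on $M$ (§6), for which a crude approximate metric suffices.
2. **The linear theory.** One compactness argument in one norm handles all $n\ge2$. It needs no Fredholm theory on noncompact manifolds, no parametrix, and no separate treatment of surfaces.
3. **The weights.** A single scaling identity, (10) below, replaces the term-by-term estimates of [Ha, §§4–5].

The argument also gives a version for several points (§7).

Several ingredients are borrowed. Solving modulo a finite-dimensional space and finishing with a degree argument is the strategy of [Sz12]. The additive form of the approximate metric is as in [SS]. The compactness argument follows a standard pattern; see [BR] and [Sz14, Ch. 8]. Our use of the Futaki identity is in the spirit of Pohozaev identities. Formula (17) is a compact counterpart of the Hein–LeBrun mass formula [HL], and mass is related to Futaki invariants in [ADM].

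No result of [Ha] and no gluing theorem is used. Beyond textbook material, we quote only (F1) and (F2) below.

## 2. Preliminaries

We use $d^c\varphi=-d\varphi\circ J$, so that $dd^c=2i\partial\bar\partial$, and $\nabla\mu^\xi=-J\xi$. All Kähler potentials are torus-invariant. **Whenever we add $dd^c\varphi$ to a form, we add $\xi\mapsto d^c\varphi(\xi)$ to its moment map.**

Extend $v,w$ to smooth positive functions on $\mathfrak t^*$. We will see at the end that the extension plays no role. By the chain rule, (1) becomes
$$
\mathrm{Scal}_v=v(\mu)\,\mathrm{Scal}+2\sum v_i(\mu)\operatorname{div}_g(J\xi_i)-\sum v_{ij}(\mu)\,g(\xi_i,\xi_j).\tag{2}
$$

### Two quoted facts

Let $\mathcal Du$ be the $J$-anti-invariant part of the Hessian of $u$. It vanishes exactly when $\nabla u$ is holomorphic.

**(F1)** [La, §2 and Lemma B.1]. At any invariant Kähler metric, and for invariant $u$, the derivative of $\mathrm{Scal}_v$ in the direction $dd^cu$ is
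$$
-2\mathcal D^*(v(\mu)\mathcal Du)+\langle d\,\mathrm{Scal}_v,du\rangle.\tag{3}
$$
This is a local identity. For $v=1$ it is the classical formula for the linearisation $\mathrm{Scal}'$.

**(F2)** The Burns–Simanca metric ([Si], [Sz14, §8.1.2]). Let $\omega_0=dd^c|\zeta|^2/4$. There is a scalar-flat Kähler form $\eta$ on $\mathrm{Bl}_0\mathbb C^n$ which equals $\omega_0+dd^c\psi$ off the exceptional divisor, with $\psi=\psi(|\zeta|)$. The function $\psi-\frac1{2\pi}\log|\zeta|$ is smooth on the blowup, and
$$
\nabla^k\psi=O(|\zeta|^{4-2n-k})\qquad(k\ge1,\ |\zeta|\ge1).\tag{4}
$$

### The hypotheses

Since $T$ is central in $G_p$, we have $T\subset T'$. Extend $\mu$ to a moment map for $T'$ and pull back the weights to $(\mathfrak t')^*$. This does not change (1), so **from now on $T=T'$**. Then $\mathcal H$ is the space of invariant functions with $\mathcal Dh=0$.

Let $\mathrm{Aff}$ be the space of affine functions on $\mathfrak t^*$, and decompose orthogonally
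$$
\mathcal H=\{b(\mu):b\in\mathrm{Aff}\}\oplus V.
$$
Maximality of $T$ in $G_p$ gives $\mathfrak h_p=\mathfrak t$. So any $h\in\mathcal H$ with $dh(p)=0$ is an affine function of $\mu$. In particular $\mathrm{Scal}_v(\omega)/w(\mu)=\ell(\mu)$ for some $\ell\in\mathrm{Aff}$, and $h\mapsto dh(p)$ is injective on $V$.

For $h\in V$, the value $h(p)$ is the inner product of $h$ with $\mu_H^\#(p)$. Relative stability says that $\mu_H^\#(p)\in\mathfrak t$. Hence, for some $c>0$,
$$
h(p)=0\quad\text{and}\quad |dh(p)|\ge c|h|\qquad\text{for all }h\in V.\tag{5}
$$
Here and below, $|h|$ denotes the norm in the finite-dimensional space containing $h$.

Put $S=\mathrm{Scal}_v/w(\mu)-\ell(\mu)$, regarded as an operator on metrics with moment maps. Thus $S(\omega)=0$. The variation of any function $k(\mu)$ in the direction $dd^cu$ is $\langle d(k(\mu)),du\rangle$, so (3) gives
$$
S'u=-Lu+\langle dS,du\rangle,\qquad Lu:=\frac2{w(\mu)}\mathcal D^*(v(\mu)\mathcal Du).\tag{6}
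$$
The operator $L$ is elliptic and self-adjoint for the weighted volume form. At $\omega$ we have $S'=-L$ on invariant functions, with kernel $\mathcal H$.

### The Futaki identity

The next lemma is the invariance of the weighted Futaki invariant [La]. We include the classical proof.

**Lemma 2.** *Let $h\in V$ and $b\in\mathrm{Aff}$, and let $\omega_\varphi=\omega+dd^c\varphi$ be an invariant Kähler form on $M$, with moment map $\mu_\varphi$. Set*
$$
h_\varphi=h+\langle dh,d\varphi\rangle_\omega,\qquad 
\nu_\varphi=\big(S(\omega_\varphi)-b(\mu_\varphi)\big)\,w(\mu_\varphi)\,\omega_\varphi^n .
$$
*Then $\int_M h_\varphi\,\nu_\varphi=0$.*

*Proof.* The integral vanishes at $\varphi=0$, since $h\perp b(\mu)$. The set of Kähler potentials is convex, so it suffices to show that the derivative $\delta_u$ of the integral in any invariant direction $u$ vanishes.

Put $Z=S(\omega_\varphi)-b(\mu_\varphi)$ and $w=w(\mu_\varphi)$. Using the operators of $\omega_\varphi$, we have
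$$
\delta_uZ=-Lu+\langle dZ,du\rangle,\qquad \delta_u(w\,\omega_\varphi^n)=\operatorname{div}(w\nabla u)\,\omega_\varphi^n.
$$
Therefore
$$
\int u'\,\delta_u\nu_\varphi=-\int\big(u'Lu+Z\langle du,du'\rangle\big)\,w\,\omega_\varphi^n
$$
is symmetric in $u,u'$.

The field $W=\nabla_\omega h$ is holomorphic and commutes with $T$. Since $h_\varphi=h+W\varphi$, we have $\mathcal L_W\omega_\varphi=dd^ch_\varphi$ and $W\mu_\varphi^\xi=d^ch_\varphi(\xi)$. Hence $\delta_{h_\varphi}\nu_\varphi=\mathcal L_W\nu_\varphi$. By the symmetry,
$$
\delta_u\int h_\varphi\nu_\varphi=\int (Wu)\,\nu_\varphi+\int u\,\mathcal L_W\nu_\varphi=\int\mathcal L_W(u\,\nu_\varphi)=0.\qquad\square
$$

## 3. The approximate metric and scaling

Multiply $\omega$ and $\mu$ by a large constant, and rescale the weights accordingly. By Bochner's linearisation theorem, we may then choose holomorphic coordinates $z$ centred at $p$, defined near $\{|z|\le2\}$, in which $T$ acts diagonally and $\omega=\omega_0$ at $p$. We omit $\pi^*$ for functions and forms.

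Fix a radial cutoff $\chi$ equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|<2\}$, and put $\chi_t(z)=\chi(z/t)$. Off $E$, define
$$
\psi_\epsilon=\epsilon^2\big(\psi(|z|/\epsilon)-\psi(1/\epsilon)\big),\qquad 
\eta_\epsilon=\omega_0+dd^c\psi_\epsilon,\qquad 
\omega_\epsilon=\omega+dd^c(\chi\psi_\epsilon).
$$
On $\{|z|\le1\}$ we have $\omega_\epsilon=\eta_\epsilon+(\omega-\omega_0)$, so $\omega_\epsilon$ extends smoothly to $\widetilde M$. By the Poincaré–Lelong formula, its class is $\pi^*[\omega]-\epsilon^2[E]$.

The moment map $\mu_\epsilon$ also extends smoothly. Indeed, if $\xi$ rotates $z_j$ with speed $\lambda_j$, then $(d^c\log|z|)(\xi)=\sum\lambda_j|z_j|^2/|z|^2$, which is smooth on the blowup.

### Pieces

Cover $\widetilde M$ by the following *pieces* $U$, each with a *scale* $r$:

- the core $\{|z|\le2\epsilon\}$, of scale $\epsilon$;
- the annuli $\{r\le|z|\le2r\}$, of scale $r$, for $\epsilon\le r\le1$;
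- the outer piece $\widetilde M\setminus\{|z|<1\}$, of scale $1$.

After the substitution $z=r\zeta$ in the first two cases, each piece becomes one of three fixed compact manifolds with boundary, its *model*. Fix $\alpha\in(0,1)$. Write $|\cdot|_{k,U}$ for the $C^{k,\alpha}$ norm of a function or form on the model. Constants $C,c>0$ are independent of $U$ and of $\epsilon$, which is always assumed small.

By (4), on each piece other than the core,
$$
|d(\chi\psi_\epsilon)|_{3,U}\le C\epsilon^2.\tag{7}
$$
On the model of the core, $\epsilon^{-2}(\omega_\epsilon-\omega)$ and $\epsilon^{-2}(\mu_\epsilon-\mu)$ are smooth and independent of $\epsilon$. Thus on every piece
$$
|r^{-2}(\omega_\epsilon-\omega)|_{2,U}\le C\epsilon^2/r^2,\qquad |\mu_\epsilon-\mu|_{0,U}\le C\epsilon^2.\tag{8}
$$
Since $\omega-\omega_0$ vanishes at $p$, we also have
$$
|r^{-2}(\omega_\epsilon-\eta_\epsilon)|_{2,U}\le Cr\qquad(r\le\tfrac12).\tag{9}
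$$

Consider pairs $(\hat\sigma,m)$ consisting of a $(1,1)$-form and a $\mathfrak t^*$-valued function on a model. Call a family of such pairs *controlled* if it is bounded in $C^{2,\alpha}\times C^{0,\alpha}$ and the forms are uniformly positive.

The pairs $(r^{-2}\omega_\epsilon,\mu_\epsilon)$ are controlled. For $r\ge\epsilon^{2/3}$, compare with $r^{-2}\omega$ using (8). For $r\le\epsilon^{2/3}$, compare with $r^{-2}\eta_\epsilon$, which is $\eta_{\epsilon/r}$ on the model, using (9). In particular $\omega_\epsilon$ is Kähler.

### The scaling identity

Formula (2) defines $S(\sigma,m)$ for any positive $(1,1)$-form $\sigma$ and any $\mathfrak t^*$-valued function $m$. If $\hat\sigma=r^{-2}\sigma$ has Riemannian metric $\hat g$, then
$$
r^2S(\sigma,m)=\frac{v(m)}{w(m)}\,\mathrm{Scal}(\hat\sigma)+r^2Q,\tag{10}
$$
where
$$
Q=\frac{2\sum v_i(m)\operatorname{div}_{\hat g}(J\xi_i)-r^2\sum v_{ij}(m)\,\hat g(\xi_i,\xi_j)}{w(m)}-\ell(m).
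$$
The fields $\xi_i$ are linear in $z$, so on each model they are independent of $r$ and $\epsilon$. Thus $Q$ and the right side of (10) are fixed smooth functions of $r\in[0,1]$, the point, the value of $m$, and the 2-jet of $\hat\sigma$. Composition with a smooth function is a smooth operation on Hölder spaces, and we obtain:

> **(★)** On controlled families, $Q$ and $r^2S$, as maps $(\hat\sigma,m)\mapsto C^{0,\alpha}$, are bounded together with their first two derivatives, uniformly in $r$ and $\epsilon$.

### Norms

For invariant functions on $\widetilde M$, set
$$
\|u\|=\sup_U r^{-1/2}|du|_{3,U},\qquad \|F\|_{\mathcal Y}=\sup_U r^{7/2}|F|_{0,U}.
$$
For $a\in V$, adding $dd^c(a+u)$ to $\sigma$ changes $(\hat\sigma,m)$ in $C^{2,\alpha}\times C^{0,\alpha}$ by at most
$$
C\big(|a|+r^{-3/2}\|u\|\big).\tag{11}
$$
Fix $e\in E$. Summing oscillations over dyadic annuli gives
$$
|u-u(e)|\le C(\epsilon+|z|)^{1/2}\|u\|\ \text{ on }\{|z|\le2\},\qquad \operatorname{osc}_{\widetilde M}u\le C\|u\|.\tag{12}
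$$

Let $\mathcal Y=C^{0,\alpha}(\widetilde M)^T$. Let $\mathcal X$ be the space of triples $x=(u,b,f)\in C^{4,\alpha}(\widetilde M)^T\times\mathrm{Aff}\times V$ such that
$$
\int_{M\setminus\{p\}} u\,h\,w(\mu)\,\omega^n=0\qquad\text{for all }h\in\mathcal H .
$$
Since $1\in\mathcal H$, (12) gives $\sup|u|\le C\|u\|$ for such $u$. So $\mathcal X$ is a Banach space with norm $\|x\|=\|u\|+|b|+|f|$.

## 4. The linear estimate

**Lemma 3.**

*(a) Let $\mathcal P$ be a fourth-order elliptic operator with smooth coefficients near $0\in\mathbb C^n$, with $\mathcal P1=0$, and let $F$ be smooth. If $\mathcal Pu=F$ off $0$ and $u=\mathrm{const}+O(|z|^{1/2})$, then $u$ extends smoothly across $0$.*

*(b) A biharmonic function on $\mathbb C^n\setminus\{0\}$ with $|u|\le C|\zeta|^{1/2}$ is zero.*

*(c) On $(\mathrm{Bl}_0\mathbb C^n,\eta)$, a solution of $\mathcal D^*\mathcal Du=0$ with $\nabla^ju=O(|\zeta|^{1/2-j})$ at infinity for $1\le j\le4$ is constant.*

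*Proof.* (a) Subtract the constant. For a test function $\phi$, the integral $\int(u\,\mathcal P^*\phi-F\phi)$ is unchanged when $\phi$ is replaced by $\chi_t\phi$. It is therefore $O(t^{1/2-4+2n})$ as $t\to0$, hence zero. Elliptic regularity applies.

(b) By (a), $u$ is biharmonic on $\mathbb C^n$. A tempered biharmonic function is a polynomial, and the bound forces it to vanish.

(c) We first improve the decay. Let $\bar u$ be a smooth function on $\mathbb C^n$ equal to $u$ near infinity, and let $\Delta_0$ be the flat Laplacian. By (4),
$$
2\mathcal D^*\mathcal D-\Delta_0^2=\sum_{j=1}^4O(|\zeta|^{j-2-2n})\,\nabla^j,
$$
so $q:=\Delta_0^2\bar u=O(|\zeta|^{-2n-3/2})$ is integrable.

The fundamental solution $\Gamma$ of $\Delta_0^2$ satisfies $|\nabla\Gamma|=C|\zeta|^{3-2n}$ for every $n\ge2$. Splitting the convolution integral at distance $|\zeta|/2$ from $\zeta$ gives $\nabla\Gamma*q=O(|\zeta|^{3-2n})$. The difference $\nabla\bar u-\nabla\Gamma*q$ is biharmonic and tends to zero at infinity, so it vanishes. Hence $|du|=O(|\zeta|^{3-2n})$.

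For large $t$, let $c_t$ be a value of $u$ on $A_t=\{t\le|\zeta|\le2t\}$. Then
$$
\mathcal D\big(\chi_t^4(u-c_t)\big)=\chi_t^4\,\mathcal Du+\chi_t^2\,O(t^{2-2n}),
$$
with the last term supported in $A_t$. The left side is $L^2$-orthogonal to $\mathcal Du$, so
$$
\|\chi_t^2\mathcal Du\|_{L^2}^2\le Ct^{2-n}\|\chi_t^2\mathcal Du\|_{L^2(A_t)}.
$$
Since $n\ge2$, this shows that $\mathcal Du\in L^2$. The right side then tends to zero as $t\to\infty$, so $\mathcal Du=0$.

The components of $\nabla^{1,0}u$ are now holomorphic on $\mathbb C^n\setminus\{0\}$ and decay at infinity. They vanish by Liouville's theorem on complex lines missing $0$. $\square$

Let $S'_\epsilon$ be the linearisation of $S$ at $\omega_\epsilon$, and define
$$
\Lambda_\epsilon:\mathcal X\to\mathcal Y,\qquad \Lambda_\epsilon(u,b,f)=S'_\epsilon u-b(\mu_\epsilon)-f.
$$

**Proposition 4.** *For small $\epsilon$, the operator $\Lambda_\epsilon$ is invertible and $\|\Lambda_\epsilon^{-1}\|\le C$.*

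*Proof.* Differentiating (10) gives, on each model,
$$
r^4S'_\epsilon=\frac{v(\mu_\epsilon)}{w(\mu_\epsilon)}\,\mathrm{Scal}'_{r^{-2}\omega_\epsilon}+r^2K,\tag{13}
$$
where $K$ has order at most three. The coefficients of $K$ and of $r^4S'_\epsilon$ are bounded in $C^{0,\alpha}$. The operator $r^4S'_\epsilon$ is uniformly elliptic and kills constants.

Globally, $S'_\epsilon$ differs from the isomorphism $-\frac vw(\mu_\epsilon)(\Delta_{\omega_\epsilon}^2+1)$ by lower-order terms, so it has index zero on invariant functions. The definition of $\mathcal X$ imposes $\dim\mathcal H$ independent conditions and adds $\dim\mathcal H$ variables. Thus $\Lambda_\epsilon$ has index zero, and it suffices to prove $\|x\|\le C\|\Lambda_\epsilon x\|_{\mathcal Y}$.

Suppose instead that $\epsilon_k\to0$, $\|(u_k,b_k,f_k)\|=1$ and $\|\Lambda_{\epsilon_k}(u_k,b_k,f_k)\|_{\mathcal Y}\to0$. We pass to subsequences freely.

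*Step 1: the limit on $M$.* We may assume that $b_k\to b$, $f_k\to f$, and $u_k\to u$ in $C^4_{\rm loc}(M\setminus\{p\})$. By (8) and (6), $-Lu=b(\mu)+f$ off $p$. By (12) and Lemma 3(a), $u$ is smooth on $M$.

The image of $L$ is orthogonal to $\mathcal H$, so $b=0$, $f=0$ and $u\in\mathcal H$. The $u_k$ are uniformly bounded, so dominated convergence gives $u\perp\mathcal H$. Hence $u=0$. Since $b_k,f_k\to0$, we also get $\|S'_{\epsilon_k}u_k\|_{\mathcal Y}\to0$.

*Step 2: the limit near $p$.* Each piece has a neighbourhood, of fixed size after rescaling, covered by boundedly many pieces of comparable scale. Apply the interior Schauder estimate for (13) there, to $u_k$ minus a constant. This gives
$$
\|u_k\|\le C\Big(\|S'_{\epsilon_k}u_k\|_{\mathcal Y}+\sup_U r^{-1/2}\operatorname{osc}_Uu_k\Big).
$$
Since $\|u_k\|\to1$, there are pieces $U_k$ of scale $r_k$ with $\operatorname{osc}_{U_k}u_k\ge c\,r_k^{1/2}$. By Step 1, $r_k\to0$.

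Put $t_k=r_k$ if $r_k/\epsilon_k\to\infty$, and $t_k=\epsilon_k$ if $r_k/\epsilon_k$ is bounded. By (12) and $\|u_k\|\le1$, the functions
$$
t_k^{-1/2}\big(u_k(t_k\zeta)-u_k(e)\big)
$$
subconverge in $C^4_{\rm loc}$ to a function $\hat u$. It is nonconstant by the choice of $U_k$. Its domain is $\mathbb C^n\setminus\{0\}$ in the first case and $\mathrm{Bl}_0\mathbb C^n$ in the second.

By (9), the metrics $t_k^{-2}\omega_{\epsilon_k}$ converge to $\omega_0$ or $\eta$ respectively. Both are scalar-flat, so (13) and (3) give $\mathcal D^*\mathcal D\hat u=0$. The function $\hat u$ inherits the bounds in Lemma 3(b) or 3(c) respectively. It is therefore constant, a contradiction. $\square$

## 5. Solving the equation modulo $V$

**Proposition 5.** *For small $\epsilon$ and each $a\in V$ with $|a|\le\epsilon^{5/6}$, there is $x=(u,b,f)\in\mathcal X$, depending continuously on $a$, with $\|x\|\le C\epsilon^{5/3}$ and the following property. The form $\tilde\omega=\omega_\epsilon+dd^c(a+u)$ is smooth and Kähler, and with its moment map $\tilde\mu$ it satisfies*
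$$
S(\tilde\omega)=b(\tilde\mu)+f.\tag{14}
$$
*The pairs $(r^{-2}\tilde\omega,\tilde\mu)$ are controlled, and all constants are independent of $a$.*

*Proof.* For $\|x\|\le\epsilon^{8/5}$, put $F_a(x)=S(\tilde\omega)-b(\tilde\mu)-f$. Then $DF_0(0)=\Lambda_\epsilon$.

By (11) and $r\ge\epsilon$, the triple $(r^{-2}\tilde\omega,\tilde\mu,b)$ is within $C\epsilon^{1/10}$ of $(r^{-2}\omega_\epsilon,\mu_\epsilon,0)$. In particular the pairs are controlled. A variation $\dot x$ changes the triple by at most $Cr^{-3/2}\|\dot x\|$. Property (★), which also holds for the term $r^2b(m)$ as a function of $(m,b)$, gives
$$
\big|r^2(DF_a(x)-\Lambda_\epsilon)\dot x\big|_{0,U}\le C\epsilon^{1/10}r^{-3/2}\|\dot x\|.
$$
That is, $\|DF_a(x)-\Lambda_\epsilon\|\le C\epsilon^{1/10}$.

Next we estimate $F_a(0)=S(\omega_\epsilon+dd^ca)$ on a piece of scale $r$.

- Suppose $r\ge\epsilon^{2/3}$. Since $S(\omega)=0$ and $La=0$, we have $S(\omega+dd^ca)=O(|a|^2)$ in $C^1(M)$. By (8) and (★), $|r^2F_a(0)|_{0,U}\le C(|a|^2+\epsilon^2/r^2)$.
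- Suppose $r\le\epsilon^{2/3}$. By (9) and (11), $r^{-2}(\omega_\epsilon+dd^ca)$ is within $C\epsilon^{2/3}$ of the scalar-flat metric $r^{-2}\eta_\epsilon$. By (10) and (★), $|r^2F_a(0)|_{0,U}\le C\epsilon^{2/3}$.

Multiplying by $r^{3/2}$ gives $\|F_a(0)\|_{\mathcal Y}\le C\epsilon^{5/3}$.

Since $5/3>8/5$, Proposition 4 shows that $x\mapsto x-\Lambda_\epsilon^{-1}F_a(x)$ is a $\frac12$-contraction of the ball $\|x\|\le\epsilon^{8/5}$ into itself. Its fixed point solves (14), has norm at most $C\epsilon^{5/3}$, and depends continuously on $a$. Equation (14) is quasilinear elliptic with smooth coefficients, so $u$ is smooth by Schauder theory. $\square$

## 6. Filling in the blowup

We now choose $a$ so that $f=0$. If $V=0$ this is automatic, and only Step 4 is needed. All estimates below are uniform for $|a|\le\epsilon^{5/6}$.

### Step 1: a metric on $M$

On $M\setminus\{p\}$, write $\tilde\omega=\omega+dd^c(a+\theta)$ with $\theta=\chi\psi_\epsilon+u$. By (7) and Proposition 5, on each piece other than the core,
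$$
|d\theta|_{3,U}\le C(\epsilon^2+\epsilon^{5/3}r^{1/2}).\tag{15}
$$
Let $\rho=R\epsilon$, with $R\ge1$ to be fixed, and let $B=\{|z|<2\rho\}\subset M$. Let $\theta_0$ be the value of $\theta$ at $(\rho,0,\dots,0)$, and put
$$
\theta'=\theta-\chi_\rho\,(\theta-\theta_0),\qquad \omega'=\omega+dd^c(a+\theta').
$$
The function $\theta'$ is invariant and constant near $p$, hence smooth on $M$. Outside $B$, the form $\omega'$ and its moment map $\mu'$ agree with $\tilde\omega$ and $\tilde\mu$.

By (15), in the coordinates $z/\rho$ on $B$, the form $\rho^{-2}dd^c\theta'$ has $C^{2,\alpha}$ norm at most $C(R^{-2}+\epsilon^{1/6})$. Fix $R$ large, independently of $\epsilon$ and $a$. Then $\omega'$ is a Kähler form on $M$, uniformly equivalent to $\omega$, and $(\rho^{-2}\omega',\mu')$ is controlled on the rescaled ball. Estimate (15) also gives $|d\theta'|_\omega\le C\epsilon$ on $M$.

Apply Lemma 2 with $\varphi=a+\theta'$ and the $b$ of (14), writing $h'=h_\varphi$ and $\nu'=\nu_\varphi$. By (14), for all $h\in V$,
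$$
\int_Bh'\nu'=-\int_{M\setminus B}h'f\,w(\mu')\,\omega'^{\,n},\qquad 
h'=h+\langle dh,da\rangle_\omega+O(\epsilon|h|).\tag{16}
$$

### Step 2: the total scalar curvature of the filling

The total scalar curvature of a Kähler form $\sigma$ is $\int\mathrm{Scal}(\sigma)\,\sigma^n=4\pi n\,c_1\cdot[\sigma]^{n-1}$. Since $c_1(\widetilde M)=\pi^*c_1(M)-(n-1)[E]$ and $(-[E])^n=-1$,
$$
\int_M\mathrm{Scal}(\omega')\,\omega'^{\,n}-\int_{\widetilde M}\mathrm{Scal}(\tilde\omega)\,\tilde\omega^n=\kappa\,\epsilon^{2n-2},\qquad \kappa=4\pi n(n-1).
$$
The integrands agree outside $B$. By (10), (★) and (14), $\mathrm{Scal}(\tilde\omega)$ is uniformly bounded. Also $\pi^{-1}(B)$ has $\tilde\omega$-volume $O(\epsilon^{2n})$. Therefore
$$
\int_B\mathrm{Scal}(\omega')\,\omega'^{\,n}=\kappa\,\epsilon^{2n-2}+O(\epsilon^{2n}).\tag{17}
$$

On $B$ we have $\mathrm{Scal}(\omega')=O(\epsilon^{-2})$ and $\mu'=\mu(p)+O(\epsilon)$. So (10), applied on the rescaled ball, gives
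$$
\nu'=\big(v(\mu(p))\,\mathrm{Scal}(\omega')+O(\epsilon^{-1})\big)\,\omega'^{\,n}\qquad\text{on }B.
$$
The ball $B$ has diameter $O(\epsilon)$ and volume $O(\epsilon^{2n})$. Combining this with (17) and the formula for $h'$ in (16), we obtain
$$
\int_Bh'\nu'=\kappa\,v(\mu(p))\,\epsilon^{2n-2}\Big(h(p)+\langle dh,da\rangle_\omega(p)+O(\epsilon|h|)\Big).\tag{18}
$$

### Step 3: the choice of $a$

Let $\Theta(a)\in V$ represent the linear functional $h\mapsto\int_Bh'\nu'$. It depends continuously on $a$. On the sphere $|a|=\epsilon^{5/6}$, (5) and (18) give
$$
\langle\Theta(a),a\rangle\ge\epsilon^{2n-2}\big(c|a|^2-C\epsilon|a|\big)>0.
$$
By Brouwer's theorem, $\Theta(a)=0$ for some $a$ in the ball.

For this $a$, take $h=f$ in (16). Then $h'=f+O(\epsilon^{5/6}|f|)$. Since $V$ is finite-dimensional and $B$ shrinks to a point,
$$
0=\int_{M\setminus B}h'f\,w(\mu')\,\omega'^{\,n}\ge(c-C\epsilon^{5/6})\,|f|^2 .
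$$
Hence $f=0$. Equation (14) now reads $\mathrm{Scal}_v(\tilde\omega)/w(\tilde\mu)=(\ell+b)(\tilde\mu)$. The right side has holomorphic gradient, so $\tilde\omega$ is $(v,w)$-extremal.

### Step 4: the moment image

Let $\xi\in\mathfrak t$. By our convention for moment maps, $\tilde\mu^\xi=\mu^\xi$ at every zero of $\xi$ outside $E$.

The maximum of $\tilde\mu^\xi$ is attained at a zero $q$ of $\xi$. Suppose that $q\in E$. Then $q$ is a line in $\mathbb C^n$ which $\xi$ rotates with some speed $\lambda$, and (F2) gives
$$
\tilde\mu^\xi(q)=\mu^\xi(p)+\frac{\lambda\epsilon^2}{2\pi}.
$$
Along this line, the gradient of $\tilde\mu^\xi$ is $-J\xi=\lambda|z|\,\partial_{|z|}$. Since $q$ is a maximum, $\lambda\le0$.

Whether or not $q\in E$, we conclude that $\max\tilde\mu^\xi\le\max\mu^\xi$. This holds for every $\xi$, and $P$ is convex, so $\tilde\mu(\widetilde M)\subset P$. This proves Theorem 1. $\blacksquare$

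## 7. Several points

**Theorem 6.** *Let $\omega$ be $(v,w)$-extremal, and let $p_1,\dots,p_N$ be distinct points fixed by $T$ and by the extremal field. Define $T'$ and $H$ using their common stabiliser. Let $\tau_j>0$ and put $m_j=\tau_j^{\,n-1}v(\mu(p_j))$. Suppose that $\sum_j m_j\,\mu_H^\#(p_j)$ vanishes at each of the points. Then, for small $\epsilon$, the class $\pi^*[\omega]-\epsilon^2\sum\tau_j[E_j]$ on the blowup contains a $(v,w)$-extremal metric.*

*Proof.* The argument for (5) now gives
$$
\sum m_j\,h(p_j)=0,\qquad \sum m_j\,|dh(p_j)|^2\ge c|h|^2\qquad(h\in V).
$$
Perform the construction of §3 in disjoint charts, using $\sqrt{\tau_j}\,\epsilon$ at $p_j$. Propositions 4 and 5 hold with the same proofs. In Step 2 of Proposition 4, pass to a subsequence along which the $U_k$ approach a single point.

Fill in a ball $B_j$ at each point. Applying the intersection computation to the blowdown of $E_j$ alone gives (18) on $B_j$, with $m_j$ in place of $v(\mu(p))$. In the sum over $j$, the terms $m_jh(p_j)$ cancel. Steps 3 and 4 then apply with $B=\bigcup B_j$. $\square$

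The arXiv version of [Ha] states a several-point result (Theorem 1.2 there) without proof and without the factors $v(\mu(p_j))$. The two conditions agree when these factors are equal, in particular when $N=1$. In general (18) produces the factors, and we make no claim about the condition without them.
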